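\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\zn}{\mathbb Z}
\newcommand{\sn}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Biharmonic surfaces with algebraic conformal parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solutions of the complexified equation of biharmonic surfaces in $\sn^n$ have no algebraic branching, and their squared mean curvature no pole, along non-characteristic curves. We deduce that every algebraic conformal biharmonic immersion of a compact Riemann surface has constant mean curvature, whatever the genus and the codimension, as predicted by the Balmu\c s--Montaldo--Oniciuc conjecture. The same holds for conformal parametrizations by trigonometric or theta functions. Finally, we construct complete CMC biharmonic surfaces with $0<|H|<1$ and no Killing field.
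\end{abstract}

\maketitle

\section{Introduction}

A Riemannian immersion $\phi$ is {\em biharmonic} when it is a critical point of the bienergy
$$E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g ,$$
the metric of the domain being fixed, and {\em proper} when it is not minimal. For a surface of the unit sphere $\sn^n$, with mean curvature vector field $H$, the Euler--Lagrange equation (cf.~\cite{Jiang}) is
$$\tr(\nabla^\phi)^2H+2H=0 .$$

Much is known when the mean curvature $|H|$ is constant (CMC). Loubeau and Oniciuc~\cite{LO} showed that the Hopf differential is then holomorphic, so that CMC biharmonic spheres are pseudo-umbilical, and there are classifications in $\sn^4$ (\cite{BO}) and for constant Gaussian curvature (\cite{LO2,Miyata}). Balmu\c s, Montaldo and Oniciuc~\cite{BMO} conjectured that, in spheres, the CMC hypothesis is always satisfied. For surfaces, this has been proved in $\sn^3$ (\cite{CMO1}), and otherwise under pointwise conditions on the second fundamental form, such as pseudo-umbilicity (\cite{BMO}) or, in $\sn^4$, flatness of the normal bundle (\cite{AMOS}). This last case was settled by an elimination with resultants of several thousand terms.

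The purpose of this article is to prove the conjecture, in any codimension and with no condition on the second fundamental form, for surfaces with a conformal parametrization of the kind produced by twistor theory or integrable systems. The main result is that a conformal biharmonic immersion of a compact Riemann surface is CMC as soon as its components are algebraic functions of a meromorphic function and its conjugate (Theorem~\ref{thm3}). In genus zero the converse holds as well, so a biharmonic sphere is CMC if and only if its conformal parametrization is algebraic (Corollary~\ref{cor1}). In $\sn^4$ we obtain a classification (Corollary~\ref{cor2}). The mean curvature is also constant for tori given by algebraic functions of sines and cosines (Theorem~\ref{thm4}), and for surfaces given by theta functions (Corollary~\ref{cor3}).

We do not settle the conjecture for all smooth surfaces. Note also that our hypothesis bears on a conformal parametrization, and is stronger than asking the image to be algebraic.

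The method is to regard $z$ and $\bar z$ as independent variables and study the singularities of the resulting system, as in the Painlev\'e test of~\cite{WTC}. To be free of the codimension, we expand the scalar products of $\phi$ and $H$ at two different points, a device which goes back to Calabi~\cite{Calabi1}. A sign property of the coefficients rules out poles of $|H|^2$ (Proposition~\ref{prop1}), and a non-Archimedean estimate rules out branching (Proposition~\ref{prop2}). The closest earlier argument is the recent proof of Chen's conjecture for surfaces of Euclidean space~\cite{ChenSurf}, which also separates the two variables and compares orders of poles. There $H$ is harmonic, which is no longer the case in a sphere.

We end with examples, built from Lam\'e functions, which show that CMC biharmonic surfaces with $0<|H|<1$ need not have any continuous symmetry (Theorem~\ref{thm5}).

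Other recent results on the conjecture can be found in~\cite{FHY} and~\cite{Maeta}.

Surfaces are connected, and a conformal immersion is called biharmonic when it is so for the metric it induces. The symbol $\la\,,\ra$ stands for the complex bilinear extension of the scalar product of $\rn^{n+1}$. Variables in subscript denote derivatives, and we put $I(a)=a(a-1)$.

\section{The complexified biharmonic equation}

Let $\phi:M\to\sn^n\subset\rn^{n+1}$ be a conformal immersion of a Riemann surface and $z$ a complex coordinate. Put $X=\phi$, $w=\bar z$, $\lambda=\la X_z,X_w\ra$ and $f=|H|^2$. Then
\begin{equation}\label{eq1}
\la X,X\ra=1,\qquad \la X,H\ra=\la X_z,H\ra=\la X_w,H\ra=0,\qquad \la H,H\ra=f .
\end{equation}
Since $\nabla^\phi H=dH$ and $\la H_{zw},X\ra=\lambda f$, the definition of $H$ and the biharmonic equation read
\begin{equation}\label{eq2}
X_{zw}=\lambda(H-X),\qquad H_{zw}=\lambda(fX-H).
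\end{equation}
The relation $\lambda=\la X_z,X_w\ra$ is itself a consequence of \eqref{eq1} and \eqref{eq2}. By analytic elliptic regularity, $X$ and $H$ are real analytic. They therefore extend to holomorphic functions of two independent variables $(z,w)$, which still satisfy \eqref{eq1} and \eqref{eq2}. These equations keep their form when $z$ and $w$ are reparametrized separately. A curve is called {\em characteristic} if $z$ or $w$ is constant on it.

Write $\Psi=(\Psi_1,\Psi_2)^T=(X,H)^T$, so that
$$\Psi_{zw}=U\Psi,\qquad U=\lambda\begin{pmatrix}-1&1\\ f&-1\end{pmatrix}.$$
For two points $p=(z,w)$ and $p'=(z',w')$, consider the $2\times2$ matrix
$$K_{ij}(p,p')=\la\Psi_i(p),\Psi_j(p')\ra .$$
It satisfies
\begin{equation}\label{eq3}
K_{zw}=U(p)K,\qquad K_{z'w'}=KU(p')^T,
\end{equation}
and, by \eqref{eq1}, on the diagonal $p=p'$ we have
\begin{equation}\label{eq4}
K=\diag(1,f),\qquad d_pK=d_{p'}K=\tfrac12\diag(0,df).
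\end{equation}
Such data determine $K$ up to holomorphic differentials, in the following sense.

\begin{lemma}\label{lem1}
Let $K\not\equiv0$ be a holomorphic matrix function near a point of the diagonal, with $K_{zw}=U(p)K$ and $K_{z'w'}=KV(p')$ for holomorphic matrices $U$ and $V$. Assume that $K$ vanishes to order exactly $N\geq2$ along the diagonal. Then the restrictions $A$ of $\partial_z^NK$ and $B$ of $\partial_w^NK$ to the diagonal are not both zero, and $A_w=B_z=0$.
\end{lemma}

\begin{proof}
All equalities are taken on the diagonal, to which $\partial_z+\partial_{z'}$ and $\partial_w+\partial_{w'}$ are tangent. In a derivative of order $N$, we can thus replace $\partial_{z'}$ by $-\partial_z$ and $\partial_{w'}$ by $-\partial_w$. Those which then contain both $\partial_z$ and $\partial_w$ vanish, by the first equation. Hence $A$ or $B$ is non-zero, and $\partial_z^{N-1}\partial_{w'}K=0$. Therefore
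$$A_w=\partial_z^{N-1}(UK)+(\partial_z+\partial_{z'})\partial_z^{N-1}\partial_{w'}K-\partial_z^{N-1}(KV)=0 ,$$
and similarly $B_z=0$.
\end{proof}

Near a general point of a non-characteristic curve, we can choose $z$ and $w$ so that the curve is $z+w=0$. We put
$$s=z+w,\qquad t=i(z-w),\qquad\text{so that}\quad \partial_z\partial_w=\partial_s^2+\partial_t^2 .$$

\begin{definition}
A {\em Puiseux solution} is a solution of \eqref{eq1} and \eqref{eq2}, with $\lambda\not\equiv0$, in which $X$, $H$, $\lambda$ and $f$ are series $\sum_a c_a(t)s^a$. The coefficients are holomorphic on a disc, and the exponents are rational, bounded from below and have a common denominator. We denote by $\ord$ the least exponent of a series and write
$$k=\ord X,\qquad \lambda=\lambda_0(t)s^{d-2}+\cdots,\quad\lambda_0\not\equiv0 .$$
\end{definition}

Note that $k\leq0$, because $\la X,X\ra=1$.

Put $\tau=t-t'$, $d_1=0$ and $d_2=d$. We expand $K_{ij}$ in terms of the form
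$$c(t')\,s^{a-d_i}\,s'^{\,b-d_j}\,\tau^l,$$
and give such a term the {\em weight} $a+b+l$. There are finitely many terms below any given weight. By the {\em part of weight} $\delta$ we mean the sum of the terms of that weight, with their coefficients frozen at a general value $t'=t_0$. Its entries are homogeneous functions of $(s,s',\tau)$. When we take the terms of lowest weight in an equation, derivatives of the coefficients $c(t')$ do not contribute, since they do not lower the weight.

A function of $z$ alone, or of $w$ alone, cannot be a non-zero multiple of a negative power of $s$. Lemma~\ref{lem1} therefore has the following consequence.

\smallskip
\noindent $(*)$ {\em If the entries of a solution $K$ of the equations of Lemma~\ref{lem1} are homogeneous functions of $(s,s',\tau)$ of non-positive degrees, and if $K$ and $dK$ vanish on the diagonal, then $K=0$.}

\begin{lemma}\label{lem2}
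For a Puiseux solution, $d\geq0$, $\ord f\geq-2d$, and $K$ has no term of negative weight.
\end{lemma}

\begin{proof}
Assume $d<0$. Eliminating $H$ from \eqref{eq2} gives
$$2X_{zw}+(\lambda^{-1}X_{zw})_{zw}=\lambda(f-1)X .$$
Hence $\ord\lambda(f-1)\geq-2$, and the part of lowest weight of $K_{11}$ satisfies an equation $F_{zw}=\mathrm{const}\cdot s^{-2}F$ in each of the two points. By \eqref{eq4} and $(*)$, its weight is not negative. But then $\lambda=\la X_z,X_w\ra$ has order at least $-2$, a contradiction.

So $d\geq0$, and \eqref{eq2} gives $\ord H\geq k-d$ and $\ord(fX)\geq k-2d$, that is $\ord f\geq-2d$. Thus $\ord U_{ij}\geq d_j-d_i-2$. Let $U^0$ be the matrix formed by the terms of exactly these orders, frozen at $t_0$. The part of lowest weight of $K$ satisfies \eqref{eq3} with $U^0$ in place of $U$. If its weight were negative, it would vanish to first order on the diagonal by \eqref{eq4}, contradicting $(*)$.
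\end{proof}

From now on, $K^0$ is the part of weight zero of $K$, and $f_0$ is the coefficient, possibly zero, of $s^{-2d}$ in $f$. The function $f$ can only have a pole if $d>0$, and we consider this case first.

\begin{proposition}\label{prop1}
If $d>0$, all the exponents of $X$ and $H$ are non-negative integers.
\end{proposition}

\begin{proof}
Let $X_0$ and $H_0$ be the leading coefficients of $X$ and $H$.

Assume first that $k<0$. The leading terms of the first equation of \eqref{eq2} give $\ord H=k-d$ and $\lambda_0H_0=I(k)X_0$. Those of the second then give
$$c:=\lambda_0^2f_0=I(k)I(k-d)>0 .$$
Replace $\Psi_2=H$ by $\lambda_0(t_0)H$, and write
$$K^0_{ij}=\sum_{a,b}(C_{a,b})_{ij}\,s^{a-d_i}s'^{\,b-d_j}\tau^{l},\qquad l=-a-b\in\{0,1,2,\dots\}.$$
Here $a,b\geq k$, so that $a,b\leq-k$. The equations \eqref{eq3} for $K^0$ become
\begin{equation}\label{eq5}
N_aC_{a,b}=(l+1)(l+2)C_{a-2,b},\qquad C_{a,b}N_b^T=(l+1)(l+2)C_{a,b-2},
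\end{equation}
where
$$N_a=\begin{pmatrix}-I(a)&1\\ c&-I(a-d)\end{pmatrix}.$$
The kernel of $N_k$ is spanned by $v_k=(1,I(k))^T$. For $k<a\leq-k$, we have $|I(a)|<I(k)$ and $|I(a-d)|<I(k-d)$, so $N_a$ is invertible and $N_a^{-1}$ is a positive multiple of
$$M_a=\begin{pmatrix}I(a-d)&1\\ c&I(a)\end{pmatrix}.$$
It follows from \eqref{eq5} that $C_{a,b}=0$ unless $a-k$ and $b-k$ are even integers. In that case $C_{a,b}$ is a positive multiple of $\gamma\,v_av_b^T$, where $v_a=M_av_{a-2}$ and $\gamma\in\cn$ does not depend on $(a,b)$. Now \eqref{eq4} says that
\begin{equation}\label{eq6}
\sum_a(C_{a,-a})_{11}=1,\qquad\sum_a(C_{a,-a})_{12}=0 .
\end{equation}
By the first equality, $\gamma\neq0$ and $k$ is an integer. We will contradict the second by showing that every $v_a$ has positive entries.

As $a$ is an integer, $I(a)\geq0$. Moreover $I(a-d)\geq0$, except for at most one value of $a$, lying in $(d,d+1)$, for which $I(a-d)\geq-\frac14$. For all the other values, $M_a$ maps vectors with positive entries to vectors with positive entries. It is thus enough to check that the ratio $\rho_a$ of the second entry of $v_a$ to the first is at least $1$ before the exceptional value is reached. We have
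$$\rho_k=I(k)\in[2,\tfrac c2],\qquad\rho_a=\frac{c+I(a)\rho_{a-2}}{I(a-d)+\rho_{a-2}} .$$
If $a\leq-1$, then $\rho_a$ lies between $c/I(a-d)$ and $I(a)$, which both belong to $[2,\frac c2]$. If $a=0$ or $1$, the numerator is $c$ and each term of the denominator is at most $\frac c2$. If $a\geq2$, then $c>I(a-d)$ and $I(a)>1$. In all cases $\rho_a\geq1$, and \eqref{eq6} is impossible.

Therefore $k=0$, and $\la X_0,X_0\ra=1$. If $\ord H$ were negative, the leading terms of the second equation of \eqref{eq2} would make $H_0$ a non-zero multiple of $X_0$, whereas $\la X_0,H_0\ra=0$. So $\Psi$ has no negative exponent.

Finally, suppose that $\Psi$ has a non-integer exponent, and let $r>0$ be the least one. The non-integer exponents of $f=\la H,H\ra$ are at least $r$, and those of $\lambda=\la X_z,X_w\ra$ are at least $\min(r-1,2r-2)>r-2$. Since $\ord\lambda>-2$, the series $U\Psi$ has no term in $s^{r-2}$. But $\Psi_{zw}$ has one, as $I(r)\neq0$.
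\end{proof}

When $d=0$, the map $X$ can have a pole, as it does for a round sphere. A fractional power $s^r$ could then only appear if $r$ solved certain algebraic equations, whose degree grows with the order of the pole. We avoid computing them by measuring $r$ with an absolute value for which it is large.

\begin{proposition}\label{prop2}
If $d=0$, all the exponents of $X$ and $H$ are integers.
\end{proposition}

\begin{proof}
All coefficients are evaluated at $t_0$. Let $h$ be a square root of $f_0$ if $f_0\neq0$, and $h=1$ otherwise, and replace $\Psi_2=H$ by $H/h$. Then $U^0=s^{-2}u_0$ and, on the diagonal, $K^0=G$ and $dK^0=0$, where
$$u_0=\lambda_0\begin{pmatrix}-1&h\\ f_0/h&-1\end{pmatrix},\qquad G=\diag(1,f_0/h^2).$$

We first determine $K^0$. Let $F$ be a finite sum of terms $\mathrm{const}\cdot s^as'^{\,b}\tau^l$ of weight zero, with $s^2F_{zw}=s'^2F_{z'w'}=\nu F$ for a constant $\nu$, and with $F=1$ and $dF=0$ on the diagonal. By $(*)$, $F$ is even in $\tau$. For a term of highest degree in $\tau$, we have $I(a)=I(b)=\nu$ and $a+b=-l\neq1$. Hence $a=b=-m$, where $m=l/2$ is an integer, and $\nu=m(m+1)$. By $(*)$ again, $F$ is the zonal eigenfunction of the hyperbolic Laplacian $s^2(\partial_s^2+\partial_t^2)$ given by the Legendre polynomial $P_m$, namely
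$$F_m=P_m(1+2\xi)=\sum_{j=0}^m\binom{m+j}{2j}\binom{2j}{j}\xi^j,\qquad\xi=\frac{(z-z')(w-w')}{ss'} .$$
Observe that all the coefficients of this sum are even, except the first.

If $f_0\neq0$, then $G$ is the identity and $u_0$ is symmetric, with spectral projectors
$\pi_\pm=\frac12\left(\begin{smallmatrix}1&\pm1\\ \pm1&1\end{smallmatrix}\right)$.
The above applies to $\pi_\pm K^0\pi_\pm$, while $\pi_\pm K^0\pi_\mp=0$ by $(*)$. So, for some integers $m_\pm\geq0$,
$$u_0=\sum_\pm m_\pm(m_\pm+1)\pi_\pm,\qquad K^0=\sum_\pm F_{m_\pm}\pi_\pm .$$
If $f_0=0$, then $(*)$ gives first $K^0_{22}=0$ and then $K^0_{12}=K^0_{21}=0$, so that $\lambda_0=-m(m+1)$ and $K^0=\diag(F_m,0)$. Put $\zeta=z-z'$, so that $w-w'=s-s'-\zeta$. In both cases:
\begin{itemize}
\item[i)] $u_0$ has integer entries, and the roots $a$ of $\det(I(a)-u_0)$ are integers;
\item[ii)] the entries of $K^0$ belong to $\zn[s^{\pm1},s'^{\pm1},\zeta]$.
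\end{itemize}

If $\lambda$ and $f$ only have integer exponents, so does $\Psi$, because its least non-integer exponent would be a root of $\det(I(a)-u_0)$. Otherwise, let $r>0$ be the least non-integer exponent occurring in $s^2\lambda$ or in $f$. Denote by $\lambda_0\alpha$ and $h^2\beta$ the coefficients of $s^r$ in these two series. The coefficient of $s^{r-2}$ in $U$ is
\begin{equation}\label{eq7}
u_1=\alpha\,u_0+\beta\begin{pmatrix}0&0\\ \lambda_0h&0\end{pmatrix}\neq0 .
\end{equation}

The matrix $K$ has no term of non-integer weight less than $r$. Indeed, the lowest such part would satisfy \eqref{eq3} with $U^0$, and by i) its terms of highest degree in $\tau$ would have integer exponents. Consequently, the part $K^r$ of weight $r$ satisfies
$$K^r_{zw}-U^0K^r=s^{r-2}u_1K^0 ,$$
and the transposed equation in $p'$. The terms of $K^r$ in which both $s$ and $s'$ have non-integer exponents solve the homogeneous equation, so they vanish by i). Hence $K^r=s^rF+s'^{\,r}\tilde F$, where $F$ and $\tilde F$ have entries in $\cn[s^{\pm1},s'^{\pm1},\zeta]$, and
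\begin{equation}\label{eq8}
I(r)F+rs(F_z+F_w)+s^2F_{zw}-u_0F=u_1K^0 .
\end{equation}

Let $\ell$ be a prime dividing the denominator of $r$, and extend the $\ell$-adic absolute value to $\cn$. For a matrix with entries in $\cn[s^{\pm1},s'^{\pm1},\zeta]$, let $\|\cdot\|$ be the largest $\ell$-adic absolute value of its coefficients. This norm is ultrametric, and it is not increased by $\partial_z=\partial_s+\partial_\zeta$, by $\partial_w=\partial_s$, or by evaluation at the point $s=s'=1$, $\zeta=0$ of the diagonal. Put $R=|r|_\ell\geq2$, so that $|I(r)|_\ell=R^2$, and write $O_j$ for any quantity of norm at most $R^{-j}\|u_1\|$.

By i) and ii), $\|u_0\|\leq1$ and $\|K^0\|\leq1$. The first term of \eqref{eq8} dominates the three following ones, so $F=O_2$. Returning to \eqref{eq8}, we get $F=u_1K^0/I(r)+O_3$, and a second substitution yields
$$I(r)F=u_1K^0-\frac{s}{r-1}\,u_1(K^0_z+K^0_w)+O_2 .$$
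At $s=s'=1$, $\zeta=0$, this reduces to $I(r)F=u_1G+O_2$. In the same way, $I(r)\tilde F=Gu_1^T+O_2$ at this point. There $K^r=\diag(0,\beta)$ by \eqref{eq4}, so
\begin{equation}\label{eq9}
I(r)\diag(0,\beta)=u_1G+Gu_1^T+O_2 .
\end{equation}
The last entry of \eqref{eq9} gives $\beta=O_2$. As $\lambda_0h$ is an integer, \eqref{eq7} then shows that $u_1=\alpha u_0+O_2$, and $\|\alpha u_0\|=\|u_1\|$. If $f_0\neq0$, the first row of \eqref{eq9} gives $2\alpha\lambda_0=O_2$ and $2\alpha\lambda_0h=O_2$. If $f_0=0$, its first entry gives $2\alpha\lambda_0=O_2$. In both cases $2\alpha u_0=O_2$, that is
$$|2|_\ell\,\|u_1\|\leq R^{-2}\|u_1\| .$$
This is absurd, since $|2|_\ell\geq\frac12$ and $R^{-2}\leq\frac14$.
\end{proof}

Lemma~\ref{lem2} and Propositions~\ref{prop1} and~\ref{prop2} together give the local result on which the next section rests.

\begin{theorem}\label{thm1}
In a Puiseux solution all the exponents are integers, and $f$ has no pole.
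\end{theorem}

\section{Constancy of the mean curvature}

Theorem~\ref{thm1} says nothing about characteristic curves, but these can be followed back to the real surface, where everything is regular. Let $\overline M$ be $M$ with the opposite complex structure. A real analytic function on $M$ extends holomorphically to a neighbourhood of the diagonal of $M\times\overline M$, and the characteristic curves are the fibres of the two projections.

\begin{theorem}\label{thm2}
Let $\phi:M\to\sn^n$ be a conformal biharmonic immersion which extends meromorphically to $M\times\overline M$. Then $|H|^2$ extends holomorphically to $M\times\overline M$. In particular, it is constant if $M$ is compact.
\end{theorem}

\begin{proof}
The functions $H=X+X_{zw}/\la X_z,X_w\ra$ and $f$ are meromorphic on $M\times\overline M$. By Theorem~\ref{thm1}, applied at a general point, each component of the polar set of $f$ is characteristic. It is therefore a whole fibre of one of the projections, and meets the diagonal. But $f$ is holomorphic near the diagonal.
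\end{proof}

As Theorem~\ref{thm1} also excludes branching, the extension need not be assumed single-valued.

\begin{definition}
A real analytic map $\phi$ from a compact Riemann surface $M$ to $\rn^{n+1}$ is {\em algebraic} if each of its components satisfies a relation $Q_j(\phi_j,u,\bar u)=0$, where $Q_j$ is a non-zero polynomial and $u$ is a non-constant meromorphic function on $M$.
\end{definition}

This does not depend on the choice of $u$. For the round sphere $\sn^2\subset\rn^3$, it means that the graph of $\phi$ is semialgebraic.

\begin{theorem}\label{thm3}
Let $M$ be a compact Riemann surface and $\phi:M\to\sn^n$ an algebraic conformal biharmonic immersion. Then $\phi$ has constant mean curvature.
\end{theorem}

\begin{proof}
The extension $X$ of $\phi$ to a neighbourhood of the diagonal is a branch of an algebraic function on $M\times\overline M$. Its analytic continuations form a finite connected covering of the complement of a curve, and they all satisfy \eqref{eq1} and \eqref{eq2}. At a general point of a non-characteristic component of this curve, each of them gives a Puiseux solution. By Theorem~\ref{thm1}, the monodromy around that component is trivial. Hence the covering extends to an unramified covering of $(M\setminus S)\times(\overline M\setminus S)$, for a finite set $S\subset M$. Taking the base point on the diagonal, we get a transitive action of $\Gamma\times\Gamma$ on the set of branches, where $\Gamma=\pi_1(M\setminus S)$.

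The kernel $\Gamma_0$ of $\Gamma\to\pi_1(M)$ is generated by the loops $\gamma$ which follow a path $\sigma$, describe a small circle around a point of $S$, and return along $\sigma$. The element $(\gamma,1)$ is represented by following $\sigma$ on the diagonal, describing the small circle in the first variable only, and returning on the diagonal. This loop stays in the neighbourhood where $X$ is single-valued, so it fixes the branch $X$. The same is true of $(1,\gamma)$. The subgroup $\Gamma_0\times\Gamma_0$ is normal and fixes one branch, so it fixes all of them.

The action thus factors through a finite quotient of $\pi_1(M)\times\pi_1(M)$. There is then a finite unramified covering $M'$ of $M$ such that $X$ lifts to a single-valued algebraic function, that is a meromorphic function, on $M'\times\overline{M'}$. We conclude with Theorem~\ref{thm2}.
\end{proof}

\begin{remark}
Every compact Riemann surface admits a proper-biharmonic immersion as in Theorem~\ref{thm3}. Indeed, Bryant's conformal minimal immersions in $\sn^4$ (\cite{Bryant}) are algebraic, and minimal surfaces of $\sn^4(1/\sqrt2)$ are proper-biharmonic in $\sn^5$ (\cite{CMO2}).
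\end{remark}

In genus zero, algebraicity turns out to be equivalent to the hypothesis of the Hopf theorem of~\cite{LO}.

\begin{corollary}\label{cor1}
For a conformal biharmonic immersion $\phi:\sn^2=\cn\cup\{\infty\}\to\sn^n$, the following are equivalent:
\begin{itemize}
\item[i)] $\phi$ has constant mean curvature;
\item[ii)] $\phi$ is a rational function of $z$ and $\bar z$;
\item[iii)] $\phi$ is algebraic.
\end{itemize}
When they hold, $\phi$ is pseudo-umbilical.
\end{corollary}

\begin{proof}
Clearly ii) implies iii), and iii) implies i) by Theorem~\ref{thm3}. Harmonic maps from $\sn^2$ to a sphere are obtained from rational curves by differentiation and orthogonal projection, so they are rational in $z$ and $\bar z$ (\cite{Calabi2,EW}). This gives ii) when $H=0$. If $|H|=h$ is a positive constant, the maps $X_\pm=X\pm H/h$ have constant norm and satisfy $(X_\pm)_{zw}=-\lambda(1\mp h)X_\pm$. They are therefore harmonic, and $X=\frac12(X_++X_-)$ is rational. The last assertion is the Hopf theorem of~\cite{LO}.
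\end{proof}

CMC proper-biharmonic surfaces of $\sn^4$ are minimal in a hypersphere of radius $1/\sqrt2$ (\cite{BO}). We thus obtain a case of the conjecture studied in~\cite{AMOS}, with no assumption on the normal bundle.

\begin{corollary}\label{cor2}
An algebraic conformal proper-biharmonic immersion of a compact Riemann surface in $\sn^4$ is minimal in a hypersphere $\sn^3(1/\sqrt2)$.
\end{corollary}

A flat torus $\rn^2/\Lambda$ has a second algebraic structure, given by its characters $e_a(x)=e^{i\la a,x\ra}$, where $a$ runs through a lattice $\Lambda^*$. It is for this structure that the flat biharmonic tori of~\cite{LO2} are algebraic. The complexification is no longer compact, and an argument at infinity is needed.

\begin{theorem}\label{thm4}
Let $\phi:\rn^2/\Lambda\to\sn^n$ be a conformal biharmonic immersion whose components are algebraic over the ring of trigonometric polynomials. Then $\phi$ has constant mean curvature.
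\end{theorem}

\begin{proof}
The characters are linearly independent on any characteristic line, so no algebraic curve of $\cn^2/\Lambda\simeq(\cn^*)^2$ is characteristic. By Theorem~\ref{thm1}, the algebraic function $X$ is unramified over $(\cn^*)^2$ and $f$ has no pole there. After passing to a sublattice of $\Lambda$, we can assume that $X$ is rational in the characters. Then $f$ is a real trigonometric polynomial. Suppose that it is not constant.

Order $\Lambda^*$ by a real linear form which is injective on it. Each rational function of the characters has an expansion $\sum c_ae_a$ with finitely many exponents below any given one, and we denote by $\ord\in\Lambda^*$ the least exponent. We scale $z$ so that $(e_a)_{zw}=-|a|^2e_a$, and put $k=\ord X\leq0$ and $\lambda=\lambda_0e_d+\cdots$.

Since $f$ is real and non-constant, $\ord f<0$, and so $\ord H<0$. If $d\leq0$, then \eqref{eq2} would give $\ord H\geq k$ and $\ord f\geq0$; hence $d>0$. The second equation of \eqref{eq2} now shows that the leading coefficients of $H$ and $X$ are proportional. As in Proposition~\ref{prop1}, this excludes $k=0$. Comparing leading terms, we find $\ord H=k-d$ and $f=f_0e_{-2d}+\cdots$, with $c:=\lambda_0^2f_0\neq0$.

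With $d_1=0$ and $d_2=d$, expand
$$K_{ij}=\sum(C_{a,b})_{ij}\,e_{a-d_i}(p)\,e_{b-d_j}(p'),$$
and let $K^0$ be the finite sum of the terms for which $a+b$ takes its least value $\delta$. By \eqref{eq4}, $\delta\leq0$, and $K^0$ satisfies \eqref{eq3} with
$$U^0=\begin{pmatrix}0&\lambda_0e_d\\ \lambda_0f_0e_{-d}&0\end{pmatrix}.$$
If $\delta<0$, then $K^0$ vanishes to first order on the diagonal. The entries of the matrices $A$ and $B$ of Lemma~\ref{lem1} are multiples of the non-trivial characters $e_{\delta-d_i-d_j}$, which depend on both $z$ and $w$. This contradicts the lemma, so $\delta=0$.

If $C_{a,-a}\neq0$, the two equations \eqref{eq3} give
$$|a|^2|a-d|^2=c=|a|^2|a+d|^2,\qquad-|a|^2(C_{a,-a})_{11}=\lambda_0(C_{a,-a})_{12}.$$
The first two equalities imply $|a|^2(|a|^2+|d|^2)=c$, so $|a|$ is positive and is the same for all such $a$. Summing the last one over $a$ and using \eqref{eq4}, we get $|a|^2=0$, a contradiction.
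\end{proof}

Finite-gap constructions give surfaces whose coordinates are rational in exponentials and theta functions of affine functions of $(z,\bar z)$, and whose curvature invariants are abelian functions. They are covered by the next statement.

\begin{corollary}\label{cor3}
Let $\phi:\cn\to\sn^n$ be a conformal biharmonic immersion which extends meromorphically to $\cn^2$. Assume that $|H|^2=F\circ L(z,\bar z)$, where $F$ is a meromorphic function on a compact complex torus, and $L$ is an affine map from $\cn^2$ to this torus whose image is not contained in the polar set of $F$. Then $\phi$ has constant mean curvature.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm2}, $f=F\circ L$ is entire. Let $Y$ be the closure of $L(\cn^2)$ and $y\in Y$. The translate of $L(\cn^2)$ through $y$ is dense in $Y$, so it is not contained in the polar set. It therefore contains an affine complex disc, centred at $y$, whose boundary avoids the polar set. Applying the maximum principle to the nearby parallel discs of $L(\cn^2)$, we see that $f$ is bounded on the preimage of a neighbourhood of $y$. As $Y$ is compact, $f$ is bounded, hence constant.
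\end{proof}

The surfaces of Corollary~\ref{cor3} can be far from homogeneous. The following examples also show that, even in spheres, complete CMC biharmonic surfaces need be neither flat nor pseudo-umbilical once the hypothesis of non-negative curvature in~\cite{LO} is dropped. Their construction is a two-variable form of the classical link between finite-gap potentials and motions on a sphere (cf.~\cite{Moser}).

Let $W=\dn^2$, where $\dn$ is the Jacobi function of some modulus in $(0,1)$, and put $T=m(m+1)$ for an integer $m\geq1$. We recall some facts on the Lam\'e equation
\begin{equation}\label{eq10}
\psi''+(TW+E)\psi=0
\end{equation}
(cf.~\cite{GH,Ince}). Its solutions are meromorphic, and exactly its first $m$ gaps are open. Its bands are $[E_0,E_1],\dots,[E_{2m-2},E_{2m-1}]$ and $[E_{2m},\infty)$, and we number them from $0$ to $m$. Since $W>0$ and its period exceeds $\pi$, we have $E_{2m}<m^2$. There is a real polynomial in $E$,
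$$R(x,E)=E^m+\big(\mathrm{const}-\tfrac T2W(x)\big)E^{m-1}+\cdots,$$
with one root in each closed gap. For $E$ interior to the band number $j$, equation \eqref{eq10} has a complex solution $\psi_E$ with $|\psi_E(x)|^2=(-1)^{m-j}R(x,E)$ on $\rn$.

\begin{theorem}\label{thm5}
Let $1\leq m_1<m_2$ be integers and $T_i=m_i(m_i+1)$. The complete metric
$$g=\tfrac14(T_1+T_2)\big(W(x)+W(y)+2\big)(dx^2+dy^2)$$
on $\rn^2$ has no non-zero Killing field. It admits biharmonic Riemannian immersions in $\sn^{8(m_1+m_2)+7}$, meromorphic on $\cn^2$ and without pseudo-umbilical points, with
$$|H|=\frac{T_2-T_1}{T_2+T_1}.$$
\end{theorem}

\begin{proof}
Fix $m$ and $\theta\in(-1,1)$. For $0\leq j<m$, choose $\varepsilon_j$ in the interior of the band number $j$ and put $\varepsilon_{2m-j}=2T-\varepsilon_j$. Put also $\varepsilon_m=T+\theta$, so that $\varepsilon_0<\dots<\varepsilon_{2m}$. The polynomial
\begin{align*}
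\Phi(E)&=(-1)^mR(x,E)R(y,2T-E)\\
&=E^{2m}+\big(\tfrac T2(W(y)-W(x))-2mT\big)E^{2m-1}+\cdots
\end{align*}
has the sign $(-1)^j$ at $\varepsilon_j$, and so does $\Pi_j=\prod_{i\neq j}(\varepsilon_j-\varepsilon_i)$. Put $\rho=W(x)+W(y)+2$. Since $\sum\varepsilon_j=(2m+1)T+\theta$, Lagrange interpolation gives
\begin{equation}\label{eq11}
\sum_j\frac{\Phi(\varepsilon_j)}{\Pi_j}=1,\qquad TW(x)+\sum_j\frac{\varepsilon_j\Phi(\varepsilon_j)}{\Pi_j}=\frac{T\rho}2+\theta .
\end{equation}
Let $V=V_{m,\theta}:\rn^2\to\cn^{4m+2}=\rn^{8m+4}$ be the map with components
$$\frac{\psi_{\varepsilon_j}(x)\,\psi_{2T-\varepsilon_j}(y)}{\sqrt{2|\Pi_j|}},\qquad
\frac{\psi_{\varepsilon_j}(x)\,\overline{\psi_{2T-\varepsilon_j}(y)}}{\sqrt{2|\Pi_j|}},\qquad0\leq j\leq2m .$$
By \eqref{eq10} and \eqref{eq11}, we have $|V|=1$, $V_{xx}+V_{yy}=-T\rho V$, and
$$|V_x|^2=-\la V_{xx},V\ra=\frac{T\rho}2+\theta,\qquad|V_y|^2=\frac{T\rho}2-\theta .$$
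The way the components are paired gives $\la V_x,V_y\ra=\frac14\partial_x\partial_y|V|^2=0$.

Now take $\theta\neq0$, $V_1=V_{m_1,\theta}$, $V_2=V_{m_2,-\theta}$ and $X=(V_1,V_2)/\sqrt2$. Then $X$ induces the metric $g$. With $z=x+iy$ and $h=(T_2-T_1)/(T_2+T_1)$, we have
$$(V_1)_{zw}=-\lambda(1-h)V_1,\qquad(V_2)_{zw}=-\lambda(1+h)V_2 .$$
Hence $H=h(V_1,-V_2)/\sqrt2$ and \eqref{eq2} holds. No point is pseudo-umbilical, since
$$\la H_x,X_x\ra-\la H_y,X_y\ra=2h\theta\neq0 .$$

If $g$ had two independent Killing fields, its curvature would be constant. Being doubly periodic, $g$ would be flat and $\rho$ constant, which is false. Suppose that the Killing fields form a line. A generator must then vanish at the centre of any isometric rotation of order four, and there is a lattice of such centres. This is impossible, because a complete surface carrying a non-zero Killing field with two zeros is compact.
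\end{proof}

\begin{thebibliography}{99}

\bibitem{AMOS}
\c S.~Andronic, S.~Montaldo, C.~Oniciuc and A.~Sanna,
\newblock Biharmonic surfaces with flat normal bundle in the four-dimensional sphere,
\newblock {\em preprint} arXiv:2611.08066.

\bibitem{BMO}
A.~Balmu\c s, S.~Montaldo and C.~Oniciuc,
\newblock Classification results for biharmonic submanifolds in spheres,
\newblock {\em Israel J. Math.} {\bf 168} (2008), 201--220.

\bibitem{BO}
A.~Balmu\c s and C.~Oniciuc,
\newblock Biharmonic surfaces of $\sn^4$,
\newblock {\em Kyushu J. Math.} {\bf 63} (2009), 339--345.

\bibitem{Bryant}
R.~L.~Bryant,
\newblock Conformal and minimal immersions of compact surfaces into the $4$-sphere,
\newblock {\em J. Differential Geom.} {\bf 17} (1982), 455--473.

\bibitem{CMO1}
R.~Caddeo, S.~Montaldo and C.~Oniciuc,
\newblock Biharmonic submanifolds of $\sn^3$,
\newblock {\em Internat. J. Math.} {\bf 12} (2001), 867--876.

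\bibitem{CMO2}
R.~Caddeo, S.~Montaldo and C.~Oniciuc,
\newblock Biharmonic submanifolds in spheres,
\newblock {\em Israel J. Math.} {\bf 130} (2002), 109--123.

\bibitem{Calabi1}
E.~Calabi,
\newblock Isometric imbedding of complex manifolds,
\newblock {\em Ann. of Math.} {\bf 58} (1953), 1--23.

\bibitem{Calabi2}
E.~Calabi,
\newblock Minimal immersions of surfaces in Euclidean spheres,
\newblock {\em J. Differential Geom.} {\bf 1} (1967), 111--125.

\bibitem{ChenSurf}
Chen's conjecture for surfaces in Euclidean space,
\newblock {\em preprint} arXiv:2612.43909.

\bibitem{EW}
J.~Eells and J.~C.~Wood,
\newblock Harmonic maps from surfaces to complex projective spaces,
\newblock {\em Adv. Math.} {\bf 49} (1983), 217--263.

\bibitem{FHY}
Y.~Fu, M.-C.~Hong and D.~Yang,
\newblock Biharmonic hypersurfaces in space forms,
\newblock {\em preprint} arXiv:2610.04165.

\bibitem{GH}
F.~Gesztesy and H.~Holden,
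\newblock Soliton equations and their algebro-geometric solutions, Vol.~I,
\newblock Cambridge University Press (2003).

\bibitem{Ince}
E.~L.~Ince,
\newblock Further investigations into the periodic Lam\'e functions,
\newblock {\em Proc. Roy. Soc. Edinburgh} {\bf 60} (1940), 83--99.

\bibitem{Jiang}
G.~Y.~Jiang,
\newblock 2-Harmonic maps and their first and second variational formulas,
\newblock {\em Chin. Ann. Math.}, Ser. A {\bf 7} (1986), 389--402.

\bibitem{LO}
E.~Loubeau and C.~Oniciuc,
\newblock Biharmonic surfaces of constant mean curvature,
\newblock {\em Pacific J. Math.} {\bf 271} (2014), 213--230.

\bibitem{LO2}
E.~Loubeau and C.~Oniciuc,
\newblock Constant mean curvature proper-biharmonic surfaces of constant Gaussian curvature in spheres,
\newblock {\em J. Math. Soc. Japan} {\bf 68} (2016), 997--1024.

\bibitem{Maeta}
S.~Maeta,
\newblock Biharmonic Wintgen ideal submanifolds in Riemannian manifolds of constant sectional curvature,
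\newblock {\em preprint} arXiv:2606.25791.

\bibitem{Miyata}
Y.~Miyata,
\newblock 2-type surfaces of constant curvature in $S^n$,
\newblock {\em Tokyo J. Math.} {\bf 11} (1988), 157--204.

\bibitem{Moser}
J.~Moser,
\newblock Various aspects of integrable Hamiltonian systems,
\newblock in {\em Dynamical systems}, Progr. Math. {\bf 8}, Birkh\"auser (1980), 233--289.

\bibitem{WTC}
J.~Weiss, M.~Tabor and G.~Carnevale,
\newblock The Painlev\'e property for partial differential equations,
\newblock {\em J. Math. Phys.} {\bf 24} (1983), 522--526.

\end{thebibliography}
\end{document}
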